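# Exponential stabilization and sharp uniform-in-time homogenization for mixtures of viscous ideal gases without heat conduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresch, Burtea, Gonin-Joubert and Lagoutière derived a two-pressure, two-temperature Baer–Nunziato system from the one-dimensional Navier–Stokes equations without heat conduction. Their bounds depend on the length of the time interval, and their convergence has no rate. Under the same hypotheses, with no smallness assumption, we prove time-independent bounds and exponential convergence to a state of constant pressure. We then prove that solutions depend on the initial Young measure in a Lipschitz way, in a weak metric and uniformly in time. For layers of width $\varepsilon$, the homogenization error in the centre-of-mass frame is $O(\varepsilon)$ on the whole half-line $t>0$. This order is optimal.

## 1. Introduction

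On $\mathbb T=\mathbb R/\mathbb Z$ consider

$$
\begin{aligned}
&\partial_tc+u\partial_xc=0,\qquad \partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x(\rho u^2)=\partial_x\sigma,\\
&\partial_t(\rho c_v\theta)+\partial_x(\rho c_v\theta u)=\sigma\partial_xu,\qquad \sigma=\mu\partial_xu-p,\qquad p=R\rho\theta .
\end{aligned}\tag{NS}
$$

Here $\mu,R,c_v$ are smooth positive functions of the colour $c\in[0,1]$, and we put $\gamma=1+R/c_v>1$. When two gases, $c=1$ and $c=0$, are finely layered, the averaged system is

$$
\begin{aligned}
&\partial_t\alpha_\pm+\partial_x(\alpha_\pm u)=\alpha_\pm\xi_\pm,\qquad \partial_t(\alpha_\pm\rho_\pm)+\partial_x(\alpha_\pm\rho_\pm u)=0,\\
&\partial_t(\alpha_\pm\rho_\pm e_\pm)+\partial_x(\alpha_\pm\rho_\pm e_\pm u)=\alpha_\pm\sigma\xi_\pm,\\
&\partial_t(\rho u)+\partial_x(\rho u^2)=\partial_x\sigma,\qquad \partial_xu=\alpha_+\xi_++\alpha_-\xi_- ,
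\end{aligned}\tag{BN}
$$

where $\xi_\pm=(\sigma+p_\pm)/\mu_\pm$, $e_\pm=c_{v,\pm}\theta_\pm$, $\alpha_++\alpha_-=1$ and $\rho=\alpha_+\rho_++\alpha_-\rho_-$.

### Previous results

Building on the strong solutions of J. Li [Li], the paper [BBGL] proves two results.

- System (NS) has a unique global solution "à la Hoff" if $u_0\in H^1$ and $\rho_0,\theta_0$ are bounded above and away from zero.
- Finely layered solutions converge to a solution of (BN) on every bounded interval $[0,T]$.

The bounds depend on $T$, and the convergence is obtained by compactness. The numerical experiments in [BBGL, §6] suggest first-order convergence, in $L^\infty$ for the velocity and in $L^1$ for the locally averaged volume fraction. To my knowledge [BBGL] is the best result for this problem.

Several results concern related models.

- For heat-conducting mixtures, the averaged equations were justified on bounded time intervals by Amosov and Zlotnik [AZ] and, in Baer–Nunziato form, by Gonin-Joubert [G]. Burtea and Zatorska [BZ] derive a barotropic Baer–Nunziato system as a weak limit in three dimensions.
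- Zlotnik [Z] proves error estimates on bounded time intervals for a single *heat-conducting* gas with oscillating data. They are $O(\varepsilon)$ in space-time $L^2$ for the velocity, with orders $\varepsilon^{1/2}$ in $C_tL^2$ and $\varepsilon^{1/4}$ in $L^\infty$. That paper allows rougher velocities than we do. It also describes earlier $O(\varepsilon)$ estimates of Amosov and Zlotnik in the barotropic case.
- Exponential stabilization of large solutions *with* heat conduction goes back to Kazhikhov; see [HS] and its references. Without conduction, Liu and Zeng [LZ] studied the large-time behaviour of small smooth solutions on the line.

### What is new

1. **Theorem 1** gives time-independent bounds and exponential stabilization for large data, for both (NS) and (BN). I know of no such large-data result even for a single non-conducting gas with smooth data.
2. **Theorem 2** replaces compactness by a Lipschitz estimate with a time-independent constant. It allows arbitrary microstructures and any number of phases.
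3. **Corollary 3** justifies (BN) uniformly in time, proves the two rates suggested numerically in [BBGL], and shows that the velocity rate is optimal.

Without conduction, nothing removes the heat deposited in a given particle, so the main difficulty is to bound $\theta$ above and $\rho$ below for all time. We first prove exponential decay *without* these bounds, using a Lyapunov functional built on $\int p^{1/\gamma}dx$. The bounds then follow from a linear ODE along particle paths.

## 2. Setting and results

Fix $C_0>0$ and a box $K=[0,1]\times[\underline\rho,\overline\rho]\times[\underline\theta,\overline\theta]$, where $0<\underline\rho<\overline\rho$ and $0<\underline\theta<\overline\theta$. Its points are $a=(c,\rho_0,\theta_0)$. We regard $\mu,\gamma$ and $p_0=R\rho_0\theta_0$ as functions on $K$.

The constants $C,\lambda>0$, and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$, depend only on $K,C_0,\mu,R,c_v$. **They never depend on time.** The rate $\lambda$ may decrease from line to line. We write
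$$\|\cdot\|=\|\cdot\|_{L^2(\mathbb T)},\qquad \kappa=\min(1,t),\qquad \nu(\phi)=\int\phi\,d\nu .$$

A *datum* is a pair $(\nu^0,u_0)$, where $(\nu^0_y)_{y\in\mathbb T}$ is a measurable family of probability measures on $K$ and $\|u_0\|_{H^1}\le C_0$. Its density, mass and centre-of-mass velocity are
$$r(y)=\nu^0_y(\rho_0),\qquad M=\int r,\qquad v=\frac1M\int ru_0 .$$

We label particles by their initial position $y$. This Lagrangian formulation is in the spirit of the two-scale equations studied in [AZ, Z]. The unknowns are $u(t,y)$, $\sigma(t,y)$, the expansion factor $J(t,y,a)$ of material in initial state $a$, and $q=Jp$. The equations are

$$\mu J_t=\sigma J+q,\qquad q_t=(\gamma-1)\sigma J_t,\qquad (J,q)|_{t=0}=(1,p_0),\tag{2.1}$$

$$ru_t=\sigma_y,\qquad u_y=\nu^0_y(J_t),\qquad u|_{t=0}=u_0.\tag{2.2}$$

The linear ODE (2.1) is imposed for every $a\in K$. A *solution* on $[0,T]$ has $u\in C([0,T];H^1)$ and
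$$\sigma\in\mathcal S_T:=\{\varphi\in C([0,T];L^2)\cap L^2(0,T;H^1):\ \sqrt t\,\varphi_t\in L^2(0,T;L^2)\}.$$

With $p=q/J$ and $\xi=J_t/J=(\sigma+p)/\mu$, equation (2.1) gives

$$p_t=((\gamma-1)\sigma-p)\,\xi,\qquad (Jp^{1/\gamma})_t=\tfrac{\gamma-1}{\gamma}\,p^{1/\gamma-1}\mu J\xi^2 .\tag{2.3}$$

As long as $J,q>0$, both $Jp^{1/\gamma}$ and $J\exp(-\int_0^t\sigma/\mu)$ are nondecreasing. Hence $J$ and $q$ stay positive, and $p\ge p_0J^{-\gamma}$.

**Eulerian form.** The flow $X(t,y)=y+\int_0^tu$ satisfies $X_y=\nu_y^0(J)>0$. We regard $u,\sigma$ also as functions of $x=X(t,y)$. The Young measure at time $t$ is defined by

$$\nu^t_{X(t,y)}(\phi)=\frac{\nu^0_y(\Phi)}{\nu_y^0(J)},\qquad \Phi=J\,\phi\Big(c,\frac{\rho_0}{J},\frac{q}{R\rho_0}\Big).\tag{2.4}$$

For a test function $\chi$ we have $\int\nu^t_x(\phi)\chi(x)\,dx=\int\nu_y^0(\Phi)\chi(X)\,dy$. Differentiating in time gives the kinetic equation of [BBGL]:
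$$\partial_t\nu(\phi)+\partial_x(u\,\nu(\phi))=\nu\Big(\xi\Big(\phi-\rho\phi_\rho+\frac{\sigma}{c_v\rho}\phi_\theta\Big)\Big).$$
Likewise, (2.2) becomes the momentum equation with density $\nu(\rho)$, together with $\partial_xu=\nu(\xi)$. Two cases are of particular interest.

- If each $\nu^0_y$ is a Dirac mass, we obtain (NS). The solution in Theorem 1 belongs to the Hoff class, so it is the unique solution of [BBGL].
- If $\nu^0=\alpha_0\delta_{a_+}+(1-\alpha_0)\delta_{a_-}$, where $a_+(y)$ has colour $1$ and $a_-(y)$ has colour $0$, we obtain (BN). To see this, take $\phi=c,\ c\rho,\ c\rho c_v\theta$, and the same with $1-c$.

**Theorem 1 (stabilization).** *Every datum has a unique global solution. There are a constant $p_\infty\simeq1$ and a function $J_\infty(y,a)$ such that, for all $t>0$, $y\in\mathbb T$ and $a\in K$,*
$$C^{-1}\le J,\,p\le C,\qquad |p-p_\infty|+|J-J_\infty|\le Ce^{-\lambda t},$$
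$$\|u-v\|_{H^1}+\|\sigma+p_\infty\|+\kappa^{1/2}\|\sigma_y\|\le Ce^{-\lambda t}.$$
*In particular, all densities and temperatures in (NS) and (BN) stay in a fixed compact subset of $(0,\infty)$, and they converge exponentially along particle paths.*

The limiting density and temperature need not be constant. Every datum with constant pressure and velocity is simply translated.

To compare Young measures, for $j=1,2$ put
$$\mathsf d_j(\nu,\tilde\nu)=\sup\Big\{\Big|\int_I(\nu_x-\tilde\nu_x)(\phi)\,dx\Big|:\ I\subset\mathbb T\text{ an arc},\ \|\phi\|_{C^j(\mathbb R^3)}\le1\Big\}.$$
By the Arzelà–Ascoli theorem, both distances metrize weak convergence of Young measures supported in a fixed compact set. For two solutions, define the Eulerian error at time $t$ by
$$\mathrm{Err}(t)=\mathsf d_2(\nu^t,\tilde\nu^t)+\|u-\tilde u\|_{L^2_x}+\kappa^{1/4}\|u-\tilde u\|_{L^\infty_x}+\kappa^{1/2}\|\sigma-\tilde\sigma\|_{L^2_x}.$$

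**Theorem 2 (uniform Lipschitz stability).** *For any two data, let $\eta=\mathsf d_1(\nu^0,\tilde\nu^0)+\|u_0-\tilde u_0\|$. Then, for all $t>0$,*

$$\mathrm{Err}(t)+\|X-\tilde X\|_{L^\infty_y}\le C\big(\eta+t|v-\tilde v|\big),\tag{2.5}$$

$$|v-\tilde v|+|p_\infty-\tilde p_\infty|+\Big(\int\nu^0_y\big(|J-\tilde J|^2+|q-\tilde q|^2\big)dy\Big)^{1/2}\le C\eta .\tag{2.6}$$

The term $t|v-\tilde v|$ is the relative drift of the centres of mass. It is already present for two copies of a translating state with different speeds. It disappears after a Galilean change of frame, which changes one initial velocity by a constant of size $O(\eta)$.

For the homogenization problem, let $\alpha_0,a_\pm$ be measurable and as above, and let $c_0^\varepsilon:\mathbb T\to\{0,1\}$ be measurable. We compare:

- the solution of (NS) with velocity $u_0^\varepsilon$, and with initial state $a_+$ where $c_0^\varepsilon=1$ and $a_-$ elsewhere;
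- the solution of (BN) with data $(\alpha_0,a_\pm,u_0)$.

Both velocities have $H^1$ norm at most $C_0$. We choose the frames so that $v^\varepsilon=v$.

**Corollary 3 (homogenization).**

**(a)** *If $c_0^\varepsilon\rightharpoonup\alpha_0$ weakly-$*$ in $L^\infty$ and $u_0^\varepsilon\rightharpoonup u_0$ in $H^1$, then $\sup_{t>0}\mathrm{Err}(t)\to0$.*

**(b)** *Suppose that $a_\pm\in BV$, that $\|u_0^\varepsilon-u_0\|\lesssim\varepsilon$, and that $|\int_I(c_0^\varepsilon-\alpha_0)|\lesssim\varepsilon$ for all arcs $I$. Then*
$$\sup_{t>0}\Big(\mathrm{Err}(t)+\big\|\rho^\varepsilon\circ X^\varepsilon-c_0^\varepsilon\,\rho_+\circ X-(1-c_0^\varepsilon)\,\rho_-\circ X\big\|\Big)\le C\varepsilon .$$
*The same holds with $\theta$ or $p$ in place of $\rho$.*

**(c)** *Suppose in addition that $\alpha_0\in BV$, and that $\mathbb T$ is divided into cells $I_j$ of length $\varepsilon$ with $\int_{I_j}c_0^\varepsilon=\int_{I_j}\alpha_0$. On each $X^\varepsilon(t,I_j)$, let $\alpha^\varepsilon(t)$ be the mean of $c^\varepsilon(t)$ over that interval. Then*
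$$\sup_{t>0}\|\alpha^\varepsilon-\alpha_+\|_{L^1_x}\le C\varepsilon .$$

**(d)** *There are data satisfying (b) and (c) such that, for every $t>0$,*
$$\liminf_{\varepsilon\to0}\varepsilon^{-1}\|u^\varepsilon(t)-u(t)\|_{L^1_x}>0 .$$

In (b) and (c), the constant also depends on the $BV$ norms. Without the normalization $v^\varepsilon=v$, these two bounds hold with $C\varepsilon(1+t)$.

## 3. Mass coordinate and local theory

The map $m(y)=M^{-1}\int_0^yr$ is uniformly bi-Lipschitz on $\mathbb T$. From now on $m$ is the space variable. Put
$$U=M(u-v),\qquad \omega_m=\frac{M^2}{r(y(m))}\,\nu^0_{y(m)},\qquad \langle f\rangle=\omega_m(f),\qquad [f]=\int_{\mathbb T}\langle f\rangle\,dm .$$
The subscript in $\omega_m$ is an index; on functions it denotes a derivative. We have $\langle1\rangle\simeq1$, and (2.2) becomes

$$U_t=\sigma_m,\qquad U_m=\langle J_t\rangle=A\sigma+\langle q/\mu\rangle,\qquad \int U=0,\tag{3.1}$$

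where $A=\langle J/\mu\rangle$. Differentiating the second equation in time gives the stress equation of [Li, BBGL]:

$$A\sigma_t+b\sigma=\sigma_{mm},\qquad b=\langle\gamma J_t/\mu\rangle .\tag{3.2}$$

The initial stress is determined by (3.1), and $\|\sigma(0)\|\lesssim1$. Conversely, (2.1) and (3.2) with this initial stress imply (3.1) for $U=U(0)+\int_0^t\sigma_m$.

We shall use the interpolation inequality

$$\|\varphi\|_\infty^2\le\|\varphi\|^2+2\|\varphi\|\|\varphi_m\|.\tag{3.3}$$

Also, if $(A\varphi)_t-\varphi_{mm}=\partial_mf_1+f_0$, testing with $\varphi$ gives

$$\frac d{dt}\int A\varphi^2+\|\varphi_m\|^2\le\|A_t\|_\infty\|\varphi\|^2+\|f_1\|^2+2\|f_0\|\|\varphi\|.\tag{3.4}$$

**Lemma 4.** *Let $T\le2$, $L^{-1}\le A\le L$ and $\|A_t\|_{L^2L^\infty}+\|b\|_{L^2L^\infty}\le L$. For $\varphi(0)\in L^2$ and $f\in L^2L^2$, the equation $A\varphi_t+b\varphi-\varphi_{mm}=f$ has a unique solution in $\mathcal S_T$, and*
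$$\sup_{t\le T}\big(\|\varphi\|^2+t\|\varphi_m\|^2\big)+\int_0^T\big(\|\varphi_m\|^2+t\|\varphi_t\|^2\big)\le C_L\big(\|\varphi(0)\|^2+\|f\|_{L^2L^2}^2\big).$$
*If $\varphi(0)=0$, the weights $t$ may be omitted.*

*Proof.* Test Galerkin approximations with $\varphi$ and apply Gronwall's lemma. Then test with $t\varphi_t$, or with $\varphi_t$ if $\varphi(0)=0$. These estimates give existence, and the first one gives uniqueness. No space derivative of $A$ occurs. ∎

**Lemma 5.** *Take positive continuous initial values for $J,q$ with $J+J^{-1}+q\le B$, and let $\|\sigma(0)\|\le B$. Then the differential equations (2.1), (3.2) have a unique solution on a time interval whose length is bounded below in terms of $B$.*

*Proof.* Let $\mathcal X=L^4(0,T;C(\mathbb T))$, which contains $\mathcal S_T$ by (3.3). Given $s$ with $\|s\|_{\mathcal X}\le L$, solve (2.1) with $s$ in place of $\sigma$. Form $A,b$, and let $\Gamma s$ solve the linear equation (3.2).

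If $T$ is small in terms of $B$ and $L$, then $J,q$ stay within $1/(2B)$ of their initial values, and $\|A_t\|_{L^2L^\infty}+\|b\|_{L^2L^\infty}\le1$. Lemma 4 bounds $\|\Gamma s\|_{\mathcal X}$ by a constant depending on $B$ but not on $L$. Take $L$ equal to this constant.

Let $s_1,s_2$ lie in the ball, and put $e=\|s_1-s_2\|_{\mathcal X}$. The inequalities of Gronwall and Hölder give
$$|J_1-J_2|+|q_1-q_2|\le C_B\int_0^t(1+|s_1|+|s_2|)|s_1-s_2|\le C_B\,t^{1/2}e .$$
Hence $\|A_1-A_2\|_\infty\le C_Bt^{1/2}e$ and $\|b_1-b_2\|_{L^2L^\infty}\le C_Be$.

The difference $\Gamma s_1-\Gamma s_2$ solves the equation with coefficients $A_1,b_1$, zero initial value, and source
$$-(A_1-A_2)(\Gamma s_2)_t-(b_1-b_2)\Gamma s_2 .$$
This source has $L^2L^2$ norm at most $C_Be$. Lemma 4 bounds the difference in $L^\infty H^1$, so $\|\Gamma s_1-\Gamma s_2\|_{\mathcal X}\le C_BT^{1/4}e$. Thus $\Gamma$ is a contraction for small $T$. Every solution is a fixed point and lies in the ball on a short enough interval, which gives uniqueness. ∎

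## 4. Proof of Theorem 1

Steps 1 and 2 take place on the maximal interval of existence.

### Step 1. Lower bound for $J$

By (2.1) and (3.1), volume and energy are conserved:
$$[J]=M\simeq1,\qquad \tfrac12\|U\|^2+[q/(\gamma-1)]=E\lesssim1 .$$

We use a form of the Kazhikhov–Shelukhin identity [KS]. The function $\Psi=\int_0^mU$ is periodic and bounded, and $\Psi_t=\sigma-\sigma(t,0)$. Moreover,
$$\frac d{dt}[J(\Psi-\mu)]=\int U_m\Psi+[J\Psi_t]-[\sigma J+q]=-\|U\|^2-[q]-M\sigma(t,0).$$
Therefore $\psi=\Psi-M^{-1}[J(\Psi-\mu)]$ satisfies
$$|\psi|\le C,\qquad \psi_t=\sigma+M^{-1}\big(\|U\|^2+[q]\big)\le\sigma+C .$$
It follows that
$$(\mu\ln J-\psi)_t\ge p-C\ge p_0J^{-\gamma}-C .$$
The right side is positive whenever $\mu\ln J-\psi$ is below a fixed negative constant. So this quantity is bounded below, and

$$J\gtrsim1,\qquad A\gtrsim1,\qquad \int A\simeq1 .\tag{4.1}$$

### Step 2. Bounds for the stress and the pressure

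Testing (3.2) with $\varphi=\sigma$ or $\varphi=\sigma^+:=\max(\sigma,0)$ gives

$$\frac12\frac d{dt}\int A\varphi^2+\|\varphi_m\|^2=-\Big[\frac{\gamma-\frac12}{\mu^2}\,J(\sigma+p)\varphi^2\Big].\tag{4.2}$$

As observed in [BBGL, §4.1], the right side is nonpositive for $\varphi=\sigma^+$. Hence $\int A\sigma^+\lesssim1$. By (3.1) we have $\int A\sigma=-[q/\mu]$, and therefore $\int A|\sigma|\lesssim1$.

For $\varphi=\sigma$, the right side of (4.2) is at most $C\int A|\sigma|^3\le C\|\sigma\|_\infty^2$. Also $\int A\sigma^2\lesssim\|\sigma\|_\infty^2$. Since $\|\sigma\|_{L^1}\lesssim1$ by (4.1), interpolation gives $\|\sigma\|^2_\infty\le\vartheta\|\sigma_m\|^2+C_\vartheta$ for every $\vartheta>0$. Consequently
$$\frac d{dt}\int A\sigma^2+\int A\sigma^2+\|\sigma_m\|^2\le C .$$
Thus, for every time interval $I$ of length at most one,

$$\sup_t\int A\sigma^2+\int_I\|\sigma\|_\infty^2\,dt\le C.\tag{4.3}$$

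By (2.3),
$$\mu p_t=(\gamma-1)\sigma^2+(\gamma-2)\sigma p-p^2\le C(1+\sigma^2)-p .$$
Together with (4.3), this yields

$$p\le C.\tag{4.4}$$

Finally, $\mu\ln J=\int_0^t(\sigma+p)\le C(1+t)$. By Lemma 5 the solution is global.

### Step 3. A Lyapunov functional

This step uses no pointwise upper bound for $J$. Put
$$D=[\mu J\xi^2],\qquad \bar P(t)=\frac{[q/\mu]}{[J/\mu]},\qquad s=\sigma+\bar P .$$
By (2.3), $[Jp^{1/\gamma}]\ge[p_0^{1/\gamma}]\gtrsim1$. Since $p^{1/\gamma}\le\vartheta+C_\vartheta p$ for every $\vartheta>0$, we get $[q]\gtrsim1$. So $\bar P(t)$ stays in a fixed compact interval $\mathcal I\subset(0,\infty)$.

Since $\int As=0$ and $\int U=0$,

$$\|s\|_\infty\le\|\sigma_m\|,\qquad \|U\|_\infty\le[J|\xi|]\lesssim D^{1/2}.\tag{4.5}$$

For a constant $P\in\mathcal I$, define
$$h(p,P)=\frac p{\gamma-1}+P-\frac\gamma{\gamma-1}\,p^{1/\gamma}P^{1-1/\gamma},\qquad \mathcal H_P=\tfrac12\|U\|^2+[Jh(p,P)] .$$
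For a single gas, $p^{1/\gamma}$ is one of the generalized entropy densities considered by Harten [H].

Young's inequality gives $h\ge0$. The function $h$ is homogeneous of degree one, vanishes to second order at $p=P$, and grows at most linearly in $p$. Hence $h\le C(p-P)^2/P$.

By the conservation laws, (2.3) and (4.4),

$$\frac d{dt}\mathcal H_P=-\big[(P/p)^{1-1/\gamma}\mu J\xi^2\big]\le-C^{-1}D\qquad\text{for every }P\in\mathcal I.\tag{4.6}$$

Next test (3.2) with $s$. The derivative of $\bar P$ drops out because $\int As=0$, and we get
$$\frac12\frac d{dt}\int As^2+\|\sigma_m\|^2=\int\big(\tfrac12A_ts-b\sigma\big)s\le C\|s\|_\infty\big[J|\xi|(1+|\sigma|)\big].$$
By Cauchy–Schwarz and (4.3), the last bracket is $O(D^{1/2})$. Hence (4.5) gives

$$\frac d{dt}\int As^2+\|\sigma_m\|^2\le CD.\tag{4.7}$$

Fix a small $\vartheta>0$ and set
$$\mathcal L=\min_{P\in\mathcal I}\mathcal H_P+\vartheta\int As^2 .$$
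Then $\mathcal L\ge0$ and $\mathcal L(0)\lesssim1$. Apply (4.6) with the value of $P$ that is minimizing at time $t_1$, and add $\vartheta$ times (4.7). For $t_1<t_2$ this gives

$$\mathcal L(t_2)+C^{-1}\int_{t_1}^{t_2}\big(D+\|\sigma_m\|^2\big)\le\mathcal L(t_1).\tag{4.8}$$

On the other hand, take $P=\bar P(t)$ in the minimum. Since $p-\bar P=\mu\xi-s$ and $[J]=M$, estimate (4.5) gives

$$\mathcal L\lesssim D+\|\sigma_m\|^2 .\tag{4.9}$$

By (4.8) and (4.9), the function $W(t)=\int_t^\infty(D+\|\sigma_m\|^2)$ satisfies $W\lesssim\mathcal L\lesssim-W'$. So $W\lesssim e^{-\lambda t}$. As $\mathcal L$ is nonincreasing, $\mathcal L(t+1)\lesssim W(t)$, and therefore $\mathcal L\lesssim e^{-\lambda t}$.

Furthermore, $|\bar P'|\lesssim[J|\xi|(1+|\sigma|)]\lesssim D^{1/2}$. Hence $|\bar P-p_\infty|\lesssim e^{-\lambda t}$ for some $p_\infty\in\mathcal I$. With $\zeta=\sigma+p_\infty$, we conclude from (4.1) and (4.5) that

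$$\|\zeta(t)\|+\int_t^\infty\big(\|\zeta\|_\infty+\|\zeta\|_\infty^2\big)\lesssim e^{-\lambda t}.\tag{4.10}$$

### Step 4. Upper bound for $J$

We regard functions of $a$ as elements of the Banach algebra $\mathcal B=C^1(K)$, with norm $|\cdot|_{\mathcal B}$. Put $Z=q-p_\infty J$. Then (2.1) reads
$$\mu J_t=\zeta J+Z,\qquad Z_t=\big((\gamma-1)\zeta-\gamma p_\infty\big)J_t .$$
So $Y=(J,Z)^{\mathsf T}$ solves

$$Y_t=(L_0+\zeta L_1+\zeta^2L_2)Y,\qquad L_0=\frac1\mu\begin{pmatrix}0&1\\0&-\gamma p_\infty\end{pmatrix},\tag{4.11}$$

where the entries of $L_1,L_2$ are bounded in $\mathcal B$. We have
$$e^{tL_0}=\begin{pmatrix}1&(1-e^{-\gamma p_\infty t/\mu})/(\gamma p_\infty)\\0&e^{-\gamma p_\infty t/\mu}\end{pmatrix}.$$
This matrix is bounded in $\mathcal B$, and its second row decays exponentially in $\mathcal B$.

By Duhamel's formula, Gronwall's lemma and (4.10), the forward propagator of (4.11) is uniformly bounded. The second row of Duhamel's formula then gives the decay of $Z$. Thus, for all $t$ and $m$,

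$$|J|_{\mathcal B}+|q|_{\mathcal B}\lesssim1,\qquad |Z|_{\mathcal B}\lesssim e^{-\lambda t},\qquad |J_t|_{\mathcal B}\lesssim|\zeta|+e^{-\lambda t}.\tag{4.12}$$

In particular $J\simeq1$, $A\simeq1$, $p\ge p_0J^{-\gamma}\gtrsim1$, and $|p-p_\infty|=|Z|/J\lesssim e^{-\lambda t}$. By (4.10) and (4.12), $J$ converges exponentially and $\|U_m\|\lesssim e^{-\lambda t}$.

Finally, apply Lemma 4 to $A\zeta_t+b\zeta-\zeta_{mm}=p_\infty b$ on the intervals $[t_1,t_1+2]$, $t_1\ge0$. With (3.3), this gives

$$\kappa^{1/2}\|\sigma_m\|+\kappa^{1/4}\|\zeta\|_\infty+\int_t^{t+1}\kappa\|\sigma_t\|^2\lesssim e^{-\lambda t}.\tag{4.13}$$

Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

### 5.1. Derivative bounds

Let $\|\cdot\|_*$ denote the norm of $L^2(\mathbb T;\mathcal B)$. Although $\omega_m$ is only measurable in $m$, the functions $J,q$ are regular in $m$ for fixed $a$. Indeed, they depend on $m$ only through $\sigma$.

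**Lemma 6.** *Put $k(t)=1+\kappa\|\sigma_t\|_{H^1}$. Then $\int_t^{t+1}k^2\lesssim1$ for all $t\ge0$, and*
$$\|J_m\|_*+\|q_m\|_*\lesssim1,\qquad \kappa\|J_{ttm}\|_*\lesssim k,$$
$$\|J_t\|_*+\kappa^{1/4}\sup_m|J_t|_{\mathcal B}+\kappa^{1/2}\|J_{tm}\|_*+\kappa\|J_{tt}\|_*\lesssim e^{-\lambda t}.$$

*Proof.* The bounds on $J_t$ follow from (4.10), (4.12) and (4.13). In particular $\|A_t\|_\infty+\|b\|_\infty\lesssim\kappa^{-1/4}$. From (2.1),

$$\mu J_{tt}=J\sigma_t+\gamma\sigma J_t.\tag{5.1}$$

Hence $\|(b\sigma)_t\|\lesssim\kappa^{-1/4}\|\sigma_t\|+\kappa^{-1/2}e^{-\lambda t}$.

Lemma 4, applied to time difference quotients, shows that $\sigma_{tt}$ and $\sigma_{tm}$ are locally square integrable for $t>0$. So (3.4) applies to $(A\sigma_t)_t-\sigma_{tmm}=-(b\sigma)_t$, and it gives
$$\frac d{dt}\int A\sigma_t^2+\|\sigma_{tm}\|^2\lesssim\kappa^{-1}\|\sigma_t\|^2+e^{-\lambda t}.$$
Multiply by $(t-t_1)^2$, integrate within $[t_1,t_1+2]$, and use (4.13). When $t_1=0$, the lower boundary term vanishes along a sequence of times, because $\int_0^1t\|\sigma_t\|^2<\infty$. We obtain
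$$\kappa\|\sigma_t\|\lesssim e^{-\lambda t},\qquad \int_t^{t+1}k^2\lesssim1 .$$
The bound on $J_{tt}$ now follows from (5.1).

The solution $Y(t)\in\mathcal B^2$ of (4.11) is a smooth function of $\zeta\in L^2(0,t)$. The map $m\mapsto\zeta(\cdot,m)$ belongs to $H^1(\mathbb T;L^2(0,t))$. Therefore $Y(t)\in H^1(\mathbb T;\mathcal B^2)$.

The derivative $Y_m$ solves (4.11) with zero initial value and the additional source $\sigma_m(L_1+2\zeta L_2)Y$. This source has $\|\cdot\|_*$ norm $O(\kappa^{-3/4}e^{-\lambda t})$. Arguing as in Step 4, we get $\|Y_m\|_*\lesssim1$ and $\|Z_m\|_*\lesssim e^{-\lambda t}$. The two remaining bounds follow from
$$\mu J_{tm}=\sigma_mJ+\zeta J_m+Z_m,\qquad \mu J_{ttm}=J\sigma_{tm}+J_m\sigma_t+\gamma\sigma_mJ_t+\gamma\sigma J_{tm}.\qquad∎$$

We also need a shift inequality. Let $g,\tilde g$ be lifts of maps of $\mathbb T$, with $g$ uniformly bi-Lipschitz. For a periodic $H^1$ function $f$, scalar or $\mathcal B$-valued,

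$$\|f\circ g-f\circ\tilde g\|_{L^j}\lesssim\|g-\tilde g\|_\infty\|f'\|_{L^j},\qquad j=2,\infty.\tag{5.2}$$

Indeed, with $d=\|g-\tilde g\|_\infty$, the difference is bounded pointwise by $\int_{-d}^d|f'(g+s)|\,ds$.

### 5.2. The error equations

Write each solution in its own mass coordinate, and put $\Delta f=f-\tilde f$ at equal $(t,m,a)$. The brackets $\langle\cdot\rangle$, $[\cdot]$ and the coefficient $A$ refer to the first solution. The function $k$ refers to the second. Set $w=\Delta U$ and $\tau=\Delta\sigma$.

**The data.** Every $\phi\in\mathcal B$ extends to $\mathbb R^3$ with comparable $C^1$ norm. Taking $\phi=\rho_0$ in $\mathsf d_1$ gives

$$|M-\tilde M|+\|m(\cdot)-\tilde m(\cdot)\|_\infty+\|y(\cdot)-\tilde y(\cdot)\|_\infty\lesssim\eta.\tag{5.3}$$

By (5.2), $\|u_0\circ y-\tilde u_0\circ\tilde y\|\lesssim\eta$. Since $v=\int u_0\circ y\,dm$, it follows that $|v-\tilde v|+\|w(0)\|\lesssim\eta$.

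Define signed measures on $K$ by
$$\bar N=\int_0^1(\omega-\tilde\omega),\qquad N(m)=\int_0^m(\omega-\tilde\omega)-m\bar N .$$
Then $N$ is periodic. Because $\int_0^m\omega=M\int_0^{y(m)}\nu^0$, estimate (5.3) implies

$$|\bar N(\phi)|+\sup_m|N(m)(\phi)|\lesssim\eta\,|\phi|_{\mathcal B}.\tag{5.4}$$

For $f\in H^1(\mathbb T;\mathcal B)$, write $N(f)$ for the function $m\mapsto N(m)(f(m))$. The product rule gives

$$(\omega_m-\tilde\omega_m)(f)=\partial_m\big(N(f)\big)+\bar N(f)-N(f_m).\tag{5.5}$$

**The corrector.** Put
$$G=N(\tilde J_t),\qquad H=\bar N(\tilde J_t)-N(\tilde J_{tm}),\qquad z=w-G .$$
By (5.4) and Lemma 6,

$$\|G\|+\kappa^{1/4}\|G\|_\infty+\kappa\|G_t\|+\kappa^{1/2}\|H\|\lesssim\eta e^{-\lambda t},\qquad \kappa\|H_t\|\lesssim\eta k.\tag{5.6}$$

Subtracting the two copies of (2.1) gives

$$\mu\,\Delta J_t=J\tau+\tilde\sigma\Delta J+\Delta q,\qquad \Delta q_t=(\gamma-1)(\tau J_t+\tilde\sigma\Delta J_t).\tag{5.7}$$

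Subtracting the two copies of (3.1), and using (5.5) with $f=\tilde J_t$, gives

$$z_t=\tau_m-G_t,\qquad z_m=\langle\Delta J_t\rangle+H=A\tau+F,\tag{5.8}$$

where
$$F=\big\langle(\tilde\sigma\Delta J+\Delta q)/\mu\big\rangle+H .$$

Let $n(t)=[(\Delta J)^2+(\Delta q)^2]^{1/2}$, so that $n(0)=0$. We have $|\tilde\sigma|+|J_t|\lesssim\kappa^{-1/4}$ and $|\tilde\sigma_t|\lesssim k/\kappa$. Hence (5.6) and (5.7) imply

$$n'\lesssim\kappa^{-1/4}\|\tau\|+\kappa^{-1/2}n,\tag{5.9}$$

$$\|F\|\lesssim\kappa^{-1/2}(n+\eta),\qquad \|F_t\|\lesssim\kappa^{-1}k\,(n+\eta)+\kappa^{-1/4}\|\tau\|.\tag{5.10}$$

By (5.8), $(A\tau)_t-\tau_{mm}=-\partial_mG_t-F_t$. So (3.4) yields

$$\frac d{dt}\int A\tau^2\lesssim\kappa^{-1}\|\tau\|^2+\|G_t\|^2+\kappa\|F_t\|^2.\tag{5.11}$$

In the next two subsections we prove that

$$\|z\|+n+\kappa^{1/2}\|\tau\|\lesssim\eta\qquad\text{for all }t>0.\tag{5.12}$$

### 5.3. The initial layer

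The bound $\|G_t\|\lesssim\eta/t$ is not integrable at $t=0$. To avoid a logarithmic loss, we begin with the time primitive of $\tau$.

For $T\le1$ put
$$\Theta=\sup_{t\le T}t^{1/2}\|\tau(t)\|<\infty,\qquad \beta=\eta+T^{1/4}\Theta .$$
The constants in this subsection do not depend on $T$. By (5.9) and Gronwall's lemma, $n\lesssim t^{1/4}\Theta$ on $[0,T]$. Thus, by (5.6) and (5.10),

$$n+\|G\|+t\|G_t\|+t^{1/2}\|F\|\lesssim\beta,\qquad t\|F_t\|\lesssim\beta k.\tag{5.13}$$

*First estimate.* Let $S=\int_0^t\tau$. Then $z=S_m+w(0)-G$, and (5.8) gives
$$(AS)_t-S_{mm}=\partial_m\big(w(0)-G\big)-F+A_tS .$$
By (3.4),
$$\frac d{dt}\int AS^2+\|S_m\|^2\lesssim t^{-1/4}\|S\|^2+\beta^2+\beta t^{-1/2}\|S\| .$$
Gronwall's lemma gives
$$\sup_{[0,t]}\|S\|^2+\int_0^t\|S_m\|^2\lesssim\beta^2t+\beta t^{1/2}\sup_{[0,t]}\|S\| .$$
The left side is therefore $O(\beta^2t)$. In particular $\int_0^t\|z\|^2\lesssim\beta^2t$.

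*Second estimate.* By (5.8),
$$\frac12\frac d{dt}\|z\|^2=-\int\tau(A\tau+F)-\int G_tz .$$
Using (5.13), we get
$$\frac d{dt}\|z\|^2+C^{-1}\|\tau\|^2\lesssim\frac{\beta^2+\|z\|^2}{t}.$$
Multiply by $t$, integrate, and use the first estimate. This gives
$$t\|z(t)\|^2+\int_0^tt'\|\tau\|^2dt'\lesssim\beta^2t .$$

*Third estimate.* Multiply (5.11) by $t^2$ and integrate:
$$t^2\|\tau(t)\|^2\lesssim\int_0^tt'\|\tau\|^2dt'+\beta^2t+\beta^2\int_0^tt'k^2dt'\lesssim\beta^2t .$$
Hence $\Theta\le C(\eta+T^{1/4}\Theta)$. Fix $T$ with $CT^{1/4}\le\frac12$. Then $\Theta+\beta\lesssim\eta$, which proves (5.12) on $(0,T]$.

### 5.4. Large times

For $t\ge T$ we have $\kappa\simeq1$. The functions $\sigma+p_\infty$, $p-p_\infty$, $\xi$ and $\tilde\xi$ are all $O(e^{-\lambda t})$, uniformly in $(m,a)$.

Put $\ell=\ln(J/\tilde J)$. Then
$$\ell_t=\Delta\xi,\qquad \tau=\mu\Delta\xi-\Delta p,\qquad n^2\simeq[\ell^2+(\Delta p)^2].$$
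In particular $\|\tau\|^2\lesssim[(\Delta\xi)^2+(\Delta p)^2]$. By (2.3),

$$
\begin{aligned}
\Delta p_t&=((\gamma-1)\sigma-p)\Delta\xi+((\gamma-1)\tau-\Delta p)\tilde\xi\\
&=-\gamma p_\infty\Delta\xi+O(e^{-\lambda t})\big(|\Delta\xi|+|\Delta p|\big).
\end{aligned}\tag{5.14}
$$

Consider the acoustic energy
$$\mathcal E=\frac12\|z\|^2+\Big[\frac{J(\Delta p)^2}{2\gamma p_\infty}\Big].$$
By (5.8), $z_m=\langle J\Delta\xi+\tilde\xi\Delta J\rangle+H$. Together with (5.14), this gives
$$\mathcal E'=-[J(\tau+\Delta p)\Delta\xi]-[\tau\tilde\xi\Delta J]-\int(\tau H+zG_t)+O(e^{-\lambda t})\big[|\Delta p|(|\Delta\xi|+|\Delta p|)\big].$$
The first term equals $-[\mu J(\Delta\xi)^2]$. By (5.6), every other term carries a factor $e^{-\lambda t}$. Young's inequality therefore gives
$$\mathcal E'+\tfrac12[\mu J(\Delta\xi)^2]\lesssim e^{-\lambda t}\big(\mathcal E+[\ell^2]+\eta^2\big).$$

Since $\ell_t=\Delta\xi$, we have $[\ell^2]\lesssim\eta^2+t\int_T^t[(\Delta\xi)^2]$. So the function
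$$\mathcal W=\eta^2+\mathcal E+\tfrac12\int_T^t[\mu J(\Delta\xi)^2]$$
satisfies $\mathcal W'\lesssim(1+t)e^{-\lambda t}\mathcal W$ and $\mathcal W(T)\lesssim\eta^2$. The coefficient is integrable on $[T,\infty)$, and hence

$$\sup_{t\ge T}\mathcal E+\int_T^\infty[(\Delta\xi)^2]\lesssim\eta^2.\tag{5.15}$$

To bound $\ell$ uniformly, rewrite (5.14) as
$$(\gamma p_\infty\ell+\Delta p)_t=O(e^{-\lambda t})\big(|\Delta\xi|+|\Delta p|\big).$$
Integrating and using (5.15), we get $[\ell^2]\lesssim\eta^2$. Thus, for $t\ge T$,
$$\|z\|+n\lesssim\eta,\qquad \int_t^{t+1}\|\tau\|^2\lesssim\eta^2 .$$

By (5.10) and (5.11), $\frac d{dt}\int A\tau^2\lesssim\|\tau\|^2+\eta^2k^2$. If $t\le T+1$, integrate this from $T$. Otherwise, integrate from a time in $[t-1,t]$ at which $\|\tau\|\lesssim\eta$. In both cases $\|\tau(t)\|\lesssim\eta$. This proves (5.12).

### 5.5. Return to the original coordinates

By (5.8), (5.10) and (5.12), $\|z_m\|\lesssim\kappa^{-1/2}\eta$. Using (3.3) for $z$ and (5.6) for $G$, we obtain

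$$\|w\|+\kappa^{1/4}\|w\|_\infty+\kappa^{1/2}\|\tau\|+n\lesssim\eta.\tag{5.16}$$

Letting $t\to\infty$ in the bound for $\tau$ gives $|p_\infty-\tilde p_\infty|\lesssim\eta$. Comparing $(J,q)$ and $(\tilde J,\tilde q)$ at equal $y$ instead of equal $m$ costs $O(\eta)$, by (5.2), (5.3) and Lemma 6. This proves (2.6).

Now let $\|\phi\|_{C^2}\le1$, and define $\Phi,\tilde\Phi$ by (2.4). By Theorem 1, (4.12) and Lemma 6,
$$[|\Delta\Phi|]\lesssim n,\qquad \sup_m|\tilde\Phi|_{\mathcal B}+\|\tilde\Phi_m\|_*\lesssim1 .$$
Integrate (5.5) with $f=\tilde\Phi$ over an arc $I$. With (5.4) and (5.16), this gives
$$\Big|\int_I\big(\omega_m(\Phi)-\tilde\omega_m(\tilde\Phi)\big)\,dm\Big|\lesssim\eta .$$

Write $x(t,m)=X(t,y(m))$. This map is bi-Lipschitz in $m$, uniformly in time. By (2.4),
$$\int_{x(t,I)}\nu^t_x(\phi)\,dx=M^{-1}\int_I\omega_m(\Phi)\,dm .$$
Consequently

$$\Big|\int_{x(t,I)}\nu^t_x(\phi)\,dx-\int_{\tilde x(t,I)}\tilde\nu^t_x(\phi)\,dx\Big|\lesssim\eta.\tag{5.17}$$

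For $\phi=1$, this says that the oscillation of $\Delta x(t,\cdot)$ is $O(\eta)$. Its mean is $\int\Delta y\,dm+t(v-\tilde v)$. Hence
$$\|\Delta x\|_\infty\lesssim\eta^*:=\eta+t|v-\tilde v| .$$
The same bound holds for the difference of the inverse maps and, by (5.3), for $X-\tilde X$. We may therefore replace $\tilde x(t,I)$ by $x(t,I)$ in (5.17) at a cost $O(\eta^*)$. This gives $\mathsf d_2(\nu^t,\tilde\nu^t)\lesssim\eta^*$.

Finally, compose $u=v+U/M$ and $\sigma$, and their counterparts for the second solution, with the respective inverse maps. We have
$$\|\tilde U_m\|+\kappa^{1/4}\|\tilde U_m\|_\infty+\kappa^{1/2}\|\tilde\sigma_m\|\lesssim1 .$$
So (5.2), (5.3) and (5.16) bound the remaining terms of $\mathrm{Err}(t)$ by $C\eta^*$. Theorem 2 is proved. ∎

## 6. Proof of Corollary 3

Apply Theorem 2 with the solution of (NS) as the first solution. The difference of the initial measures, tested with $\phi$ and integrated over an arc $I$, is

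$$\int_I(c_0^\varepsilon-\alpha_0)\big(\phi(a_+)-\phi(a_-)\big)\,dy.\tag{6.1}$$

**(a)** The functions $\mathbf 1_I(\phi(a_+)-\phi(a_-))$, with $I$ an arc and $\|\phi\|_{C^1}\le1$, form a relatively compact subset of $L^1$. So (6.1) tends to zero uniformly. Also $u_0^\varepsilon\to u_0$ in $L^2$. Hence $\eta\to0$.

**(b)** The function $\phi(a_+)-\phi(a_-)$ is bounded in $BV$. Integration by parts in (6.1) gives $\eta\lesssim\varepsilon$. Density, temperature and pressure are uniformly Lipschitz functions of $(J,q)$ on the range given by Theorem 1. The claims follow from (2.5) and (2.6).

**(c)** For the solution of (BN), put $J_\pm(t,y)=J(t,y,a_\pm(y))$. By (4.12) and Lemma 6, these functions are bounded in $BV$, uniformly in $t$. Put $J^\varepsilon=X^\varepsilon_y$, and let $\Pi$ denote averaging over the cells $I_j$. Then
$$\alpha^\varepsilon\circ X^\varepsilon=\frac{\Pi(c_0^\varepsilon J^\varepsilon)}{\Pi J^\varepsilon},\qquad \alpha_+\circ X=\frac{\alpha_0J_+}{\alpha_0J_++(1-\alpha_0)J_-}.$$
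Both denominators are bounded below. By (2.6),
$$\|J^\varepsilon-c_0^\varepsilon J_+-(1-c_0^\varepsilon)J_-\|\lesssim\varepsilon .$$

Since $\Pi c_0^\varepsilon=\Pi\alpha_0$, the function $\Pi(c_0^\varepsilon J_+)-\alpha_0J_+$ is bounded on each cell by $C(\operatorname{osc}\alpha_0+\operatorname{osc}J_+)$, with oscillations taken over that cell. Its $L^1$ norm is therefore $O(\varepsilon)$. The same holds for the other phase. Thus
$$\|\alpha^\varepsilon\circ X^\varepsilon-\alpha_+\circ X\|_{L^1}\lesssim\varepsilon .$$
The function $\alpha_+(t)$ is uniformly bounded in $BV$, and $\|X^\varepsilon-X\|_\infty\lesssim\varepsilon$. So $\|\alpha_+\circ X-\alpha_+\circ X^\varepsilon\|_{L^1}\lesssim\varepsilon$ as well. The change of variables $x=X^\varepsilon(t,y)$ completes the proof.

**(d)** Take $u_0^\varepsilon=u_0=0$, $\alpha_0=\frac12$, and constant states $a_\pm$ with different pressures. For $1/\varepsilon\in\mathbb N$, let $c_0^\varepsilon$ be the indicator function of $\{\sin(2\pi y/\varepsilon)>0\}$.

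By uniqueness, the solution of (BN) is independent of $y$. Hence $u=0$ and
$$\partial_tJ_+=-\partial_tJ_-=:j(t).$$
This relation determines $\sigma$ as a smooth function of $(J_\pm,q_\pm)$, so these four quantities solve an autonomous ODE. If $j$ vanished at some time, the state at that time would be an equilibrium of the ODE. The solution would then be constant, with $p_+(0)=-\sigma=p_-(0)$, a contradiction. So $j(t)\ne0$ for all $t$.

Fix $t>0$. In the variable $y$ we have $u^\varepsilon_y=(\sigma^\varepsilon J^\varepsilon+q^\varepsilon)/\mu(c_0^\varepsilon)$. Since $\sigma$ is constant in space, (2.5) and (2.6) give
$$\big\|u_y^\varepsilon-j(t)\operatorname{sgn}\sin(2\pi y/\varepsilon)\big\|\le C\kappa^{-1/2}\varepsilon .$$
Test with $\sin(2\pi y/\varepsilon)$ and integrate by parts:
$$\frac2\pi|j(t)|-C\kappa^{-1/2}\varepsilon\le\frac{2\pi}\varepsilon\,\|u^\varepsilon(t)\|_{L^1_y}.$$
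Since $X_y^\varepsilon\simeq1$, we conclude that
$$\liminf_{\varepsilon\to0}\varepsilon^{-1}\|u^\varepsilon(t)-u(t)\|_{L^1_x}\gtrsim|j(t)|>0.\qquad∎$$

## References

[AZ] A. A. Amosov, A. A. Zlotnik, *Quasi-averaging of the system of equations of one-dimensional motion of a viscous heat-conducting gas with rapidly oscillating data*, Zh. Vychisl. Mat. Mat. Fiz. 38 (1998), 1204–1219.

[BBGL] D. Bresch, C. Burtea, P. Gonin-Joubert, F. Lagoutière, *Two-phase averaged system justification for ideal gases without conductivity*, arXiv:2407.16720.

[BZ] C. Burtea, E. Zatorska, *The one-velocity Baer–Nunziato system as a weak limit of solutions to a compressible two-fluid system*, arXiv:2611.32601.

[G] P. Gonin-Joubert, *Global in time justification of a two-phase averaged system for heat-conducting ideal gases*, arXiv:2604.14438.

[H] A. Harten, *On the symmetric form of systems of conservation laws with entropy*, J. Comput. Phys. 49 (1983), 151–164.

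[HS] B. Huang, X. Shi, *Nonlinearly exponential stability of compressible Navier–Stokes system with degenerate heat-conductivity*, arXiv:1809.00467.

[KS] A. V. Kazhikhov, V. V. Shelukhin, *Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas*, J. Appl. Math. Mech. 41 (1977), 273–282.

[Li] J. Li, *Global well-posedness of non-heat conductive compressible Navier–Stokes equations in 1D*, arXiv:1908.00514.

[LZ] T.-P. Liu, Y. Zeng, *Compressible Navier–Stokes equations with zero heat conductivity*, J. Differential Equations 153 (1999), 225–291.

[Z] A. Zlotnik, *On weak solutions to the 1D compressible Navier–Stokes equations: a Lipschitz continuous dependence on data in weaker norms and an error of their homogenization*, arXiv:2602.03481.
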